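\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diff}{Diff}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}

\begin{document}

\title{Lagrange and Markov spectra of $C^1$-typical hyperbolic sets on surfaces have measure zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for a $C^1$-generic surface diffeomorphism and a $C^1$-generic real function, the Lagrange and Markov spectra of every basic set have zero Lebesgue measure. Attractors and Anosov diffeomorphisms are included, and the result also holds among area-preserving maps. The same method shows that the arithmetic sum of a $C^1$-generic pair of regular Cantor sets has measure zero, whatever their dimensions. This proves Palis' conjecture on such sums in the $C^1$ topology.
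\end{abstract}

\section{Introduction}

Let $\varphi$ be a homeomorphism, $\Lambda$ a compact invariant set and $f$ a continuous real function. The \emph{Lagrange and Markov spectra} of these data are
\[
L(\Lambda,f)=\Big\{\limsup_{j\to\infty}f(\varphi^j(x)):x\in\Lambda\Big\}
\quad\text{and}\quad
M(\Lambda,f)=\Big\{\sup_{j\in\Z}f(\varphi^j(x)):x\in\Lambda\Big\}.
\]
We write $L(\varphi,f)$ when $\Lambda$ is the whole phase space. The definitions are modelled on the classical spectra of Diophantine approximation, which are discrete below $3$, contain a half-line \cite{Ha}, and are fractal in between (see \cite{Mo18} and, for recent work, \cite{EMM}).

For sufficiently smooth surface horseshoes, the size of the spectra is governed by the Hausdorff dimension of $\Lambda$. If $\dim_H\Lambda<1$, they are null for a trivial reason: they lie in $f(\Lambda)$. If $\dim_H\Lambda>1$, Moreira and Roma\~na \cite{MR} proved that they typically contain intervals. In the conservative case, Lima and Moreira \cite{LM} showed that the passage from zero measure to non-empty interior occurs at a single value.

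Bezerra, Moreira and Vieira \cite{BMV} asked how much of the complexity of a typical system can be read from its spectra, and they worked in the $C^1$ topology. They proved that, for an open and dense set of smooth data, either the system is Morse--Smale and the Lagrange spectrum is finite, or the entropy and the Hausdorff dimension of the Lagrange spectrum are both positive. In view of the results above, one expects the second case to split in two. This leads to the following question.

\begin{center}
\it Does a large hyperbolic set produce, for $C^1$-typical data,\\ a spectrum of positive Lebesgue measure?
\end{center}

On surfaces the answer is no, however large the set is. Throughout, $S$ is a closed surface, and $\mathcal D$ denotes either $\diff^1(S)$ or the space of $C^1$ diffeomorphisms preserving a given smooth area. A \emph{basic set} is a transitive, locally maximal hyperbolic set.

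\begin{ltheorem}\label{thm:A}
There is a residual set $\mathcal R\subset\mathcal D\times C^1(S;\R)$ such that, for every $(\varphi,f)\in\mathcal R$ and every basic set $\Lambda$ of $\varphi$,
\[
\Leb L(\Lambda,f)=\Leb M(\Lambda,f)=0 .
\]
If moreover $\varphi$ satisfies Axiom A, then $\Leb L(\varphi,f)=0$.
\end{ltheorem}

Thus Hall's theorem and the phase transition have no $C^1$-generic counterpart, even for Anosov diffeomorphisms of the torus. Theorem \ref{thm:A} follows from a statement about whole images. By a \emph{horseshoe} we mean a totally disconnected, locally maximal hyperbolic set of saddle type, not necessarily transitive.

\begin{ltheorem}\label{thm:B}
There is a residual set $\mathcal R\subset\mathcal D\times C^1(S;\R)$ such that $\Leb f(\Lambda)=0$ for every $(\varphi,f)\in\mathcal R$ and every horseshoe $\Lambda$ of $\varphi$.
\end{ltheorem}

Locally, $f(\Lambda)$ resembles an arithmetic sum of two regular Cantor sets. Palis \cite{Pa,PT} conjectured that, for a generic pair of such sets, the sum (equivalently, the difference) either has measure zero or contains an interval. Moreira and Yoccoz \cite{MY} proved this in the $C^r$ topology for $r>1$. There the second alternative holds generically when the dimensions add up to more than one. See also \cite{ARW} for absolutely continuous convolutions of measures on smooth non-linear Cantor sets.

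The $C^1$ topology is different. After work of Ures \cite{Ur}, Moreira \cite{Mo11} proved that there are no $C^1$-stable intersections of regular Cantor sets, and that the generic sum has empty interior. So in this topology Palis' conjecture holds if and only if the generic sum is null. To our knowledge this had remained open. Note that, by Marstrand's theorem \cite{Ma}, $K+\lambda K'$ has positive measure for almost every $\lambda$ whenever $\dim_HK+\dim_HK'>1$.

\begin{ltheorem}\label{thm:C}
For a $C^1$-generic pair $(K,K')$ of regular Cantor sets, $\Leb(K+K')=0$.
\end{ltheorem}

Since $-K'$ is also a regular Cantor set, the same holds for $K-K'$. In particular, Theorem \ref{thm:C} contains Moreira's theorem, which we do not use.

Two ideas in the proof come from \cite{Mo11}. A large distortion can be produced by $C^1$-small changes spread along an orbit segment, and a dimension count bounds the number of returns to a set of intersections. Perturbations along towers are also a standard tool in $C^1$-generic dynamics, see for instance \cite{AB}.

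The perturbation of \cite{Mo11} removes one value from the sum, whereas we must remove most values at once. To do so, we fix a short interval $J$ of values and push the relevant part of the hyperbolic set close to the levels $f\in\delta\Z$. This is an artificial, one-scale form of the resonance studied in \cite{PS}. The number of intervals $J$ is not under our control. The main point is that each deformation can be made rigid at small scales and can be faded out in both time directions. Deformations performed at well separated scales can then be superposed without adding up their $C^1$ costs.

We do not treat non-hyperbolic sets. By Pujals and Sambarino \cite{PuS}, the last assertion of Theorem \ref{thm:A} covers generic elements of $\diff^1(S)$ away from homoclinic tangencies. It would cover all generic elements if Smale's conjecture on the $C^1$-density of Axiom A on surfaces holds. The restriction to surfaces cannot simply be dropped: in higher dimension, blenders \cite{BD} give open sets of data for which $f(\Lambda)$ contains an interval.

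Section \ref{sec:pre} collects the geometric facts that we need. Section \ref{sec:def} constructs the deformations and realizes them by $C^1$-small perturbations. In Section \ref{sec:choice} we prepare the data so that most level sets have few returns. The theorems are proved in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:pre}

We refer to \cite{KH,PT} for the basic theory of hyperbolic sets.

\subsection{Horseshoes and regular Cantor sets}

Let $U\subset\R$ be a finite union of compact intervals and let $\varphi\in C^1(U;\R)$ satisfy $|\varphi'|>1$. We call $K=\bigcap_{j\ge0}\varphi^{-j}(U)$ a \emph{regular Cantor set} if it is a Cantor set contained in the interior of $U$ and $\varphi(K)=K$. These conditions define an open subset of $C^1(U;\R)$, and Theorem \ref{thm:C} refers to a product of two such spaces. The sets defined by Markov partitions in \cite{PT,Mo11} take this form once the expanding map is extended to a neighbourhood. Our proof applies equally to the $C^1$ topology used there.

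Horseshoes and regular Cantor sets are structurally stable. If $\Lambda$ is one of them and $\psi$ is $C^1$-close to $\varphi$, the maximal invariant set $\Lambda_\psi$ of a fixed isolating neighbourhood is the image of a conjugacy $x\mapsto x_\psi$, which depends continuously on $\psi$. We use the shadowing lemma in the following form. There are $\varepsilon_0,C>0$ such that, for all $\psi$ in a $C^1$-neighbourhood of $\varphi$ and all $x\in\Lambda$,
\begin{equation}\label{eq:shadow}
d(y_i,\varphi^i(x))\le\varepsilon_0\ \text{ and }\ d(\psi(y_i),y_{i+1})\le\tau\ \text{ for all } i
\quad\Longrightarrow\quad d(y_0,x_\psi)\le C\tau .
\end{equation}
Here $i\in\Z$ for horseshoes and $i\ge0$ for Cantor sets.

The next lemma is well known. Its second half is due to Anosov \cite{An}.

\begin{lemma}\label{lem:proper}
Let $\Lambda$ be an infinite basic set of a surface diffeomorphism. Every compact invariant set $Z\subsetneq\Lambda$ is contained in a horseshoe.
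\end{lemma}

\begin{proof}
Near $p\in Z$, the local product structure identifies $\Lambda$ with the product of $W^u_{\rm loc}(p)\cap\Lambda$ and $W^s_{\rm loc}(p)\cap\Lambda$. The points with $\omega(x)=\Lambda$ are dense in $\Lambda$, and their set is saturated by stable leaves. Hence they are dense in the first factor. None of them lies in the projection of $Z$ to this factor, so that projection contains no arc. The same holds for the second factor. Therefore $Z$ is totally disconnected.

Cover $Z$ by the interiors of disjoint compact sets $U_1,\dots,U_k$. Take them so small that the maximal invariant set of their union is hyperbolic and that its points are determined by their itineraries. Let $\Lambda_N$ consist of those of its points whose itineraries contain only words of length $N$ that occur in $Z$. The compact sets $\Lambda_N$ decrease to $Z$. For large $N$, the set $\Lambda_N$ thus lies in the interior of $\bigcup U_i$, and so it is locally maximal. It is totally disconnected because the itinerary map is continuous and injective.
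\end{proof}

A horseshoe has a neighbourhood which is a finite disjoint union of domains of charts, and these charts may be taken area-preserving. So we may identify this neighbourhood with an open subset of $\R^2$. This allows us to treat our two settings together.

A \emph{model} is a pair $(\Lambda,\varphi)$, where $\Lambda\subset\R^m$ and $\varphi$ is $C^\infty$ near $\Lambda$. Either $m=1$ and $\Lambda$ is a regular Cantor set, or $m=2$ and $\Lambda$ is a horseshoe. For $p\in\Lambda$ let $e_1(p)=1$ if $m=1$. If $m=2$, let $e_1(p),e_2(p)$ be unit vectors spanning $E^u(p)$ and $E^s(p)$. We denote by $(\ell^p_k)$ the dual basis. Its norm is bounded uniformly in $p$.

\subsection{Porosity and clusters}

A set $Z\subset\R$ is \emph{$c$-porous} if every compact interval $I$ contains a compact interval of length $c|I|$ disjoint from $Z$. This property is invariant under affine bijections. If $q\ge2/c$ is an integer, then the part of $Z$ in a unit interval is covered by $(q-1)^j$ intervals of length $q^{-j}$. So $Z$ has upper box dimension less than one if it is bounded. Moreover, the measure of the $\kappa$-neighbourhood of $Z$ in a unit interval tends to $0$ with $\kappa$, at a rate that depends only on $c$.

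\begin{lemma}\label{lem:porous}
For every model there are $c\in(0,1)$ and $c$-porous sets $Z_k(p)\subset\R$ such that
\[
\dist\big(\ell^p_k(x-p),Z_k(p)\big)=o(|x-p|)\quad\text{as }|x-p|\to0,
\]
uniformly in $x,p\in\Lambda$. If $m=1$, then $\Lambda$ itself is $c$-porous.
\end{lemma}

\begin{proof}
Suppose that $m=2$. A short unstable arc centred at a point of $\Lambda$ is sent by some iterate, with bounded distortion, onto an arc of definite length. The latter contains a subarc of definite length disjoint from $\Lambda$, since otherwise a limit of such arcs would lie in $\Lambda$. Hence the sets $Z_1(p)=\{\ell^p_1(y-p):y\in W^u_{\rm loc}(p)\cap\Lambda\}$ are uniformly porous.

For $x\in\Lambda$ close to $p$, the point $y=W^s_{\rm loc}(x)\cap W^u_{\rm loc}(p)$ belongs to $\Lambda$. The stable arc from $x$ to $y$ has length $O(|x-p|)$, and its tangents are close to $\ker\ell^p_1$. So $\ell^p_1(x-y)=o(|x-p|)$. The case $k=2$ is symmetric.

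If $m=1$, the same distortion argument shows that $\Lambda$ is porous, and we take $Z_1(p)=\Lambda-p$.
\end{proof}

In particular $\Lambda$ has no Lebesgue density point, so it is a null subset of $\R^m$.

The \emph{$r$-clusters} of a compact set are the classes of points that can be joined, within the set, by finite chains with steps of length at most $r$. They are finitely many, clopen, and at mutual distances greater than $r$.

\begin{lemma}\label{lem:cluster}
For every model there are $D,r_*>0$ such that, for $r\le r_*$, the $r$-clusters of $\Lambda$ have diameter at most $Dr$.
\end{lemma}

\begin{proof}
Suppose that a chain $x_0=p,x_1,\dots,x_i$ leaves the ball $B(p,Dr)$ for the first time at $x_i$. Then $|\ell^p_k(x_i-p)|\ge Dr/2$ for some $k$. Between $0$ and $\ell^p_k(x_i-p)$ there is therefore an interval of length $cDr/2$ disjoint from $Z_k(p)$. The numbers $\ell^p_k(x_j-p)$ move by at most $Cr$ at each step, where $C$ bounds the norm of $\ell^p_k$. If $r$ is small in terms of $D$, they stay within $r$ of $Z_k(p)$. This is impossible once $cD/2>C+2$.
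\end{proof}

Given an $r$-cluster $Q$ of some compact set, we denote by $\chi_Q$ a smooth function equal to $1$ on the $r/4$-neighbourhood of $Q$ and compactly supported in its open $r/3$-neighbourhood. We take $\|D^j\chi_Q\|\le Cr^{-j}$ for $j=0,1,2$, with $C$ universal. Distinct $r$-clusters give disjoint supports.

\subsection{Sparse sets}

A \emph{path} in $\Lambda$ is a finite sequence of steps, each going from a point to its image or to one of its preimages in $\Lambda$. It is \emph{reduced} if no step is followed by its inverse. A path starting at $p$ defines a diffeomorphism $\gamma$ of a neighbourhood of $p$, which is a composition of $\varphi$ and of local inverses of $\varphi$. The maps $\gamma$ and $\gamma^{-1}$ send points of $\Lambda$ to points of $\Lambda$. Reduced paths of bounded length starting at nearby points correspond bijectively, and they define the same maps $\gamma$. For a horseshoe these maps are simply the iterates of $\varphi$.

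We say that $B\subset\Lambda$ is \emph{$n$-sparse} if no reduced path of length between $1$ and $2n+2$ has both ends in $B$. For a horseshoe, this means that $B\cap\varphi^j(B)=\varnothing$ for $1\le j\le2n+2$. We will use three elementary facts.
\begin{itemize}
\item If $B$ is $n$-sparse, each point of $\Lambda$ is the end of at most one reduced path of length at most $n+1$ that starts in $B$.
\item A compact $n$-sparse set has an $n$-sparse clopen neighbourhood in $\Lambda$.
\item For each $n$, only finitely many singletons fail to be $n$-sparse. Indeed, such a point satisfies $\varphi^i(x)=\varphi^j(x)$ with $0\le i<j\le 2n+2$.
\end{itemize}

\section{Deformations of hyperbolic Cantor sets}\label{sec:def}

Fix a model $(\Lambda,\varphi)$. A \emph{deformation} is a locally constant map $v:\Lambda\to\R^m$. We write
\[
H_v(x)=x+v(x)\qquad\text{and}\qquad \mathcal Lv(x)=D\varphi(x)^{-1}v(\varphi(x))-v(x).
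\]
The linear operator $\mathcal L$ measures, to first order, the failure of $H_v$ to commute with $\varphi$. Given $A>1$ and $\theta>0$, we say that $v$ is \emph{$(A,\theta)$-admissible} if $H_v$ is injective and
\[
\Lip(H_v)<A,\qquad \Lip(H_v^{-1})<A,\qquad \Lip(\mathcal Lv)<\theta,\qquad \|v\|_\infty<\theta^2 .
\]

\subsection{Realization by perturbations}

\begin{proposition}\label{prop:real}
Let $A>1$ and let $\mathcal U$ be a $C^1$-neighbourhood of $\varphi$. The following holds for every sufficiently small $\theta>0$. If $v$ is $(A,\theta)$-admissible and $W$ is a neighbourhood of $H_v(\Lambda)$, then there is $\psi\in\mathcal U$ with $\Lambda_\psi\subset W$.

Moreover $\psi=\varphi\circ G$, where $G$ is a smooth diffeomorphism supported near $\Lambda$, which preserves area if $m=2$.
\end{proposition}

\begin{proof}
Write $H=H_v$ and $Y=H(\Lambda)$. We denote by $C_A$ constants that depend only on $A$ and on the model. Let $\varphi_x^{-1}$ be the local inverse of $\varphi$ sending $\varphi(x)$ to $x$. Define $w:Y\to\R^m$ by
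\[
w(H(x))=\varphi_x^{-1}\big(H(\varphi(x))\big)-H(x).
\]
Taylor's formula gives $w(H(x))=\mathcal Lv(x)+E(x,v(\varphi(x)))$, where $E$ is smooth and $|E(x,z)|+\|DE(x,z)\|=O(|z|)$. The last term has Lipschitz constant at most $C_A\theta^2$. Hence $\|w\|_\infty+\Lip(w)\le C_A\theta$.

Let $r_j=8^{-j}r_*/A$, where $r_*$ is small enough for the $2r_*$-neighbourhood of $\Lambda$ to lie in the domain of the model. Let $\mathcal P_j$ be the set of $r_j$-clusters of $Y$. These partitions are nested. Since $H$ is bi-Lipschitz, Lemma \ref{lem:cluster} shows that the elements of $\mathcal P_j$ have diameter at most $C_Ar_j$.

Choose a point $y_Q$ in each cluster $Q$. For $Q\in\mathcal P_0$ put $a_Q=w(y_Q)$. For $Q\in\mathcal P_j$ with $j\geq 1$, put $a_Q=w(y_Q)-w(y_{\hat Q})$, where $Q\subset\hat Q\in\mathcal P_{j-1}$. In both cases $|a_Q|\le C_A\theta r_j$.

If $m=1$, let $X_Q=\chi_Qa_Q$. If $m=2$, let $X_Q$ be the Hamiltonian vector field of $\chi_Qh_Q$, where $h_Q$ is the affine function that vanishes at $y_Q$ and has Hamiltonian vector field $a_Q$. Then $X_Q=a_Q$ on the $r_j/4$-neighbourhood of $Q$, and
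\[
\|X_Q\|_\infty\le C_A\theta r_j,\qquad \|DX_Q\|_\infty\le C_A\theta .
\]
Let $G_j$ be the time-one map of $\sum_{Q\in\mathcal P_j}X_Q$. For small $\theta$, it has the following properties.
\begin{enumerate}
\item[(i)] It moves points by at most $C_A\theta r_j\le r_j/20$, and $\|DG_j-I\|\le C_A\theta$.
\item[(ii)] Its support is a compact subset of the open $r_j/3$-neighbourhood of $Y$.
\item[(iii)] On the $r_j/5$-neighbourhood of $Q\in\mathcal P_j$, it is the translation by $a_Q$.
\end{enumerate}

Put $G=G_0\circ G_1\circ\dots\circ G_k$. We claim that $\|DG-I\|\le C_A\theta$, independently of $k$. Given $z$, let $j\le k$ be the largest index such that $\dist(z,Y)<r_j/3$. If there is none, then $G$ is the identity near $z$. Otherwise, let $Q\in\mathcal P_j$ be the cluster within $r_j/3$ of $z$. The maps $G_{j+1},\dots,G_k$ are the identity near $z$. For $i<j$, the point $G_{i+1}\circ\dots\circ G_j(z)$ lies at distance less than
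\[
\frac{r_{i+1}}3+\sum_{l>i}\frac{r_l}{20}<\frac{r_i}{16}
\]
from $Q$. By (iii), $G_i$ is a translation near this point. So $DG(z)=DG_j(z)$, which proves the claim. Together with (i), it shows that $\psi=\varphi\circ G$ belongs to $\mathcal U$ for small $\theta$ and every $k$.

The same argument shows that $G(y)=y+w(y_Q)$ for $y\in Q\in\mathcal P_k$, because the vectors $a_Q$ telescope. Therefore
\[
|\psi(H(x))-H(\varphi(x))|\le C_Ar_k\qquad\text{for all }x\in\Lambda .
\]
Applying \eqref{eq:shadow} to $y_i=H(\varphi^i(x))$, we get $|x_\psi-H(x)|\le C_Ar_k$. For large $k$ this gives $\Lambda_\psi\subset W$.
\end{proof}

\subsection{Compression onto a lattice of levels}

\begin{lemma}\label{lem:line}
Given $c,\eta\in(0,1)$, there is $\kappa>0$ with the following property. For every $c$-porous set $Z$, there is a homeomorphism $h$ of $\R$ such that:
\begin{enumerate}
\item $|h-\id|\le1$, and all difference quotients of $h$ lie in $[\eta/2,2/c]$;
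\item on the open $\kappa$-neighbourhood $Z_\kappa$ of $Z$, the function $h-\id$ is locally constant and $\dist(h,\Z)\le\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\kappa<c/4$ so small that $Z_\kappa$ has measure at most $\eta/2$ in each interval $[j,j+1]$. Each such interval contains an interval $I_j$ of length $c/2$ disjoint from $Z_\kappa$.

Let $h$ be the Lipschitz function that fixes every integer and satisfies $h'=1$ on $Z_\kappa$, $h'=\eta/2$ off $Z_\kappa\cup\bigcup I_j$, and $h'$ constant on each $I_j$. The integral of $h'$ over $[j,j+1]\setminus I_j$ is at most $\min\{\eta,1-c/2\}$. So the constant on $I_j$ lies in $[1,2/c]$. Also, $h$ sends $[j,j+1]\setminus I_j$ to within $\eta$ of $\{j,j+1\}$.
\end{proof}

The following proposition is the core of the paper. Its important feature is that the constants $A$ and $\theta$ do not deteriorate, so that it can be applied any finite number of times.

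\begin{proposition}\label{prop:compress}
Let $\eta\in(0,1)$. For every sufficiently large $A$ and every sufficiently small $\theta>0$, all sufficiently large $n$ have the following property.

Let $V$ be an $(A,\theta)$-admissible deformation and $B\subset\Lambda$ an $n$-sparse clopen set. Let $f$ be a $C^1$ function near $H_V(\Lambda)$ such that
\begin{equation}\label{eq:nondeg}
df(H_V(x))\,e_k(x)\ne0\qquad\text{for all }x\in\Lambda\text{ and }1\le k\le m.
\end{equation}
Then, for every sufficiently small $\delta>0$, there is a deformation $v$ with $\|v\|_\infty=O(\delta)$ such that $V+v$ is $(A,\theta)$-admissible and
\begin{equation}\label{eq:lattice}
\dist\big(f(H_{V+v}(x)),\delta\Z\big)\le3\eta\delta\qquad\text{for all }x\in B .
\end{equation}
\end{proposition}

\begin{proof}
We introduce a large number $N$, which is fixed before $\delta$ tends to $0$. The symbol $o(\cdot)$ refers to this limit. Constants denoted by $C_*$ may depend on $n$, $V$ and $f$, but not on $N$ or $\delta$.

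\medskip\noindent\emph{Step 1: the deformation on $B$.}
For small $\delta$, every $N\delta$-cluster of $\Lambda$ is either contained in $B$ or disjoint from it, and $V$ is constant on it. Let $Q\subset B$ be such a cluster. Its diameter is at most $DN\delta$. Choose $p\in Q$ and put
\[
\xi_k(b)=\ell^p_k(b-p),\qquad \alpha_k=df(H_V(p))\,e_k(p),\qquad y_k(\xi)=\frac{\alpha_k\xi+f(H_V(p))/m}{\delta}.
\]
By \eqref{eq:nondeg} and compactness, $C_*^{-1}\le|\alpha_k|\le C_*$.

Let $h_k$ be given by Lemma \ref{lem:line} for the $c$-porous set $y_k(Z_k(p))$. Define
\[
u_k=y_k^{-1}\circ h_k\circ y_k-\id,\qquad u(b)=\sum_k u_k(\xi_k(b))\,e_k(p)\quad (b\in Q).
\]
Then $|u|\le C_*\delta$. By Lemma \ref{lem:porous}, the number $y_k(\xi_k(b))$ is at distance $o(1)$ from $y_k(Z_k(p))$, hence at distance less than $\kappa$. It follows that $u$ is locally constant on $Q$, and that $h_k(y_k(\xi_k(b)))$ is within $\eta$ of $\Z$. Since $f$ is $C^1$,
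\[
f\big(H_V(b)+u(b)\big)=f(H_V(p))+\sum_k\alpha_k\big(\xi_k(b)+u_k(\xi_k(b))\big)+o(\delta)
=\delta\sum_k h_k\big(y_k(\xi_k(b))\big)+o(\delta).
\]
So \eqref{eq:lattice} holds for any deformation $v$ that coincides with $u$ on each of these clusters.

\medskip\noindent\emph{Step 2: fading out along orbits.}
Let $\gamma$ be the map defined by a reduced path of length $l\le n+1$ starting at $p$. We call $\gamma(Q)$ a \emph{floor} of level $l$. Since $B$ is $n$-sparse, the floors obtained from all clusters $Q\subset B$ and all such paths are pairwise disjoint. Put
\[
u_\gamma(\gamma(b))=D\gamma(p)\,u(b),\qquad s_l=\max\{0,1-l/n\}.
\]
Define $v=s_lu_\gamma$ on each floor, and $v=0$ elsewhere. Then $v$ is a deformation that extends $u$, and $\|v\|_\infty+\|\mathcal Lv\|_\infty\le C_*\delta$.

If $x$ lies in no floor, then $\varphi(x)$ lies in no floor of level at most $n$, and so $\mathcal Lv(x)=0$. Similarly, $\mathcal Lv=0$ on the floors of level $n+1$. If $l\le n$, then $\varphi\circ\gamma$ is defined by a reduced path of length $l'=l\pm1$. For $x\in\gamma(Q)$ this gives
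\begin{equation}\label{eq:Lv}
\mathcal Lv(x)=(s_{l'}-s_l)\,u_\gamma(x)+s_{l'}\big(D\varphi(x)^{-1}D\varphi(\gamma(p))-I\big)u_\gamma(x).
\end{equation}

\medskip\noindent\emph{Step 3: Lipschitz estimates.}
Consider first two points $x=\gamma(b)$ and $y=\gamma(b')$ of the same floor. The directions $e_k$ are invariant, so $D\gamma(p)e_k(p)=\lambda_ke_k(\gamma(p))$ for some numbers $\lambda_k$. With $\Delta_k=\lambda_k(\xi_k(b)-\xi_k(b'))$, we have
\[
x-y=\sum_k\Delta_k\,e_k(\gamma(p))+o(|x-y|),\qquad
u_\gamma(x)-u_\gamma(y)=\sum_kt_k\Delta_k\,e_k(\gamma(p)),
\]
where $1+t_k\in[\eta/2,2/c]$. The bases $(e_k)$ are uniformly non-degenerate. Hence there is $A_0\ge2$, depending only on $\eta$ and on the model, such that for small $\delta$ the maps $u_\gamma$, $H_v$ and $H_v^{-1}$ are $A_0$-Lipschitz on each floor (on its image, in the last case).

In \eqref{eq:Lv}, the first term has Lipschitz constant at most $A_0/n$. The second term is a product of two factors of size $O(\delta)$ with bounded Lipschitz constants, so its Lipschitz constant is $o(1)$. We require $A>A_0$ and $n>4A_0/\theta$. Then $\Lip(\mathcal Lv)\le\theta/2$ on each floor.

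Now let $x$ belong to a floor $\gamma(Q)$ and let $y\in\Lambda\setminus\gamma(Q)$. The map $\gamma^{-1}$ is $C_*$-Lipschitz on a ball of fixed radius around $\gamma(p)$, and $Q$ is at distance more than $N\delta$ from $\Lambda\setminus Q$. So $|x-y|\ge N\delta/C_*$, and
\[
|v(x)-v(y)|+|\mathcal Lv(x)-\mathcal Lv(y)|\le\frac{C_*}N\,|x-y|.
\]
We fix $N$ so that $C_*/N<\min\{1/2,\theta/2\}$. Since $v$ and $\mathcal Lv$ vanish off the floors, we have obtained, on the whole of $\Lambda$,
\begin{equation}\label{eq:single}
\Lip(H_v)\le A_0,\qquad\Lip(H_v^{-1})\le A_0,\qquad\Lip(\mathcal Lv)\le\theta/2 .
\end{equation}

\medskip\noindent\emph{Step 4: superposition with $V$.}
Choose $\rho>0$, independent of $\delta$, such that $|x-y|<\rho$ implies $V(x)=V(y)$ and $V(\varphi(x))=V(\varphi(y))$. For such pairs of points,
\[
H_{V+v}(x)-H_{V+v}(y)=H_v(x)-H_v(y),
\]
and, provided $\theta$ is small in terms of the model,
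\[
|\mathcal LV(x)-\mathcal LV(y)|\le\|D\varphi(x)^{-1}-D\varphi(y)^{-1}\|\,\theta^2\le\frac\theta4|x-y| .
\]
By \eqref{eq:single}, the difference quotients of $H_{V+v}$ and $\mathcal L(V+v)$ at these pairs obey the required bounds, with a margin.

For pairs with $|x-y|\ge\rho$, adding $v$ to $V$ changes these difference quotients by $O(\delta/\rho)$. The inequalities defining admissibility are strict, so they persist for small $\delta$. The same is true of the bound $\|V\|_\infty<\theta^2$. Thus $V+v$ is $(A,\theta)$-admissible.
\end{proof}

\section{Choice of the data}\label{sec:choice}

Proposition \ref{prop:compress} acts on sparse sets. We now arrange that most level sets are sparse, or split into a bounded number of sparse sets. We fix a compact interval $I$. A family of pairwise disjoint, non-degenerate compact intervals $J_1,\dots,J_l\subset I$ is said to \emph{$\varepsilon$-fill} $I$ if $\Leb(I\setminus\bigcup J_i)<\varepsilon$.

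\subsection{Choice of the function}

In this subsection $(\Lambda,\varphi)$ is a model with $m=2$, and $f\in C^1(S;\R)$.

\begin{lemma}\label{lem:nondeg}
There is $g$ arbitrarily $C^1$-close to $f$ such that $dg(x)\,e_k(x)\ne0$ for all $x\in\Lambda$ and $k=1,2$.
\end{lemma}

\begin{proof}
Let $\varepsilon>0$. In each $r$-cluster $Q$ of $\Lambda$ choose a point $p$, and put $\beta_Q=\varepsilon(\pm\ell^p_1\pm\ell^p_2)$. Choose the signs so that $|(df(p)+\beta_Q)e_k(p)|\ge\varepsilon$ for both $k$. Let
\[
g(z)=f(z)+\sum_Q\chi_Q(z)\,\beta_Q(z-p).
\]
By Lemma \ref{lem:cluster}, $\|g-f\|_{C^1}=O(\varepsilon)$ uniformly in $r$. For small $r$, the continuity of $df$, $E^u$ and $E^s$ gives $|dg(x)e_k(x)|\ge\varepsilon/2$ on $\Lambda$.
\end{proof}

\begin{proposition}\label{prop:levels}
Given $n\in\N$ and $\varepsilon>0$, there are $g$ arbitrarily $C^1$-close to $f$ and intervals $J_1,\dots,J_l$ that $\varepsilon$-fill $I$, such that each set $\Lambda\cap g^{-1}(J_i)$ is $n$-sparse.
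\end{proposition}

\begin{proof}
Let $F\subset\Lambda$ be the finite set of periodic points of period at most $2n+2$. Choose an open set $T\supset f(F)$ with $\Leb T<\varepsilon/2$, and a clopen neighbourhood $Q_0$ of $F$ in $\Lambda$ with $f(Q_0)\subset T$. Partition $\Lambda\setminus Q_0$ into $n$-sparse clopen sets $Q_1,\dots,Q_q$.

For $a\in\R^q$, let $f_a=f+\sum_{i\geq1} a_i\phi_i$. Here $\phi_i$ is a smooth function equal to $1$ near $Q_i$ and to $0$ near $\Lambda\setminus Q_i$.

Suppose that $t\notin T$ and that $\Lambda\cap f_a^{-1}(t)$ is not $n$-sparse. Then this set contains points $x\in Q_i$ and $\varphi^j(x)\in Q_{i'}$, with $1\le j\le2n+2$ and with distinct $i,i'\ge1$. Therefore
\[
(t-a_i,\,t-a_{i'})\in(f,f\circ\varphi^j)(\Lambda).
\]
The set on the right is null in $\R^2$, being a $C^1$ image of the null set $\Lambda\subset\R^2$. So, for each $t\notin T$, the parameters $a$ for which this happens form a null set.

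By Fubini's theorem, there are arbitrarily small $a$ such that $\Lambda\cap f_a^{-1}(t)$ is $n$-sparse for almost every $t\notin T$. Put $g=f_a$. For each such $t$, the set $\Lambda\cap g^{-1}(J)$ is $n$-sparse whenever $J\ni t$ is a short enough interval. Vitali's covering theorem provides $J_1,\dots,J_l$.
\end{proof}

\subsection{Choice of the pair of Cantor sets}

Let $K,K'$ be two models with $m=1$. By Lemma \ref{lem:porous}, their upper box dimensions are at most some $d<1$. Fix an integer $k$ with
\begin{equation}\label{eq:k}
(k+1)d<k .
\end{equation}
Given deformations $V$ of $K$ and $V'$ of $K'$, and a set $J\subset\R$, put
\[
X(J)=\{x\in K:\ H_V(x)+H_{V'}(x')\in J\text{ for some }x'\in K'\}.
\]
Define $X'(J)\subset K'$ symmetrically. The point of the next proposition is that $k$ does not depend on $n$.

\begin{proposition}\label{prop:colours}
Let $n\in\N$, $A>1$ and $\theta,\varepsilon>0$. There are $(A,\theta)$-admissible deformations $V,V'$ and intervals $J_1,\dots,J_l$ that $\varepsilon$-fill $I$, such that each of the sets $X(J_i)$ and $X'(J_i)$ is covered by $k$ clopen $n$-sparse sets.
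\end{proposition}

\begin{proof}
Let $F\subset K$ and $F'\subset K'$ be the finite sets of points whose singletons are not $(2n+1)$-sparse. The compact set $(F+K')\cup(K+F')$ is null, so it has an open neighbourhood $T$ with $\Leb T<\varepsilon/2$. Choose clopen neighbourhoods $Q_0$ of $F$ in $K$ and $Q_0'$ of $F'$ in $K'$ such that $(Q_0+K')\cup(K+Q_0')\subset T$.

Partition $K\setminus Q_0$ into $(2n+1)$-sparse clopen sets $Q_1,\dots,Q_q$. Let $V=a_i$ on $Q_i$ for $i\ge1$, and $V=0$ on $Q_0$. Define $V'$ in the same way, with parameters $a'$. If $(a,a')$ is small, then both deformations are admissible. Moreover, for $t\notin T$, the set $X(t)=X(\{t\})$ avoids $Q_0$ and $X'(t)$ avoids $Q'_0$.

Call two points \emph{neighbours} if they are joined by a reduced path of length between $1$ and $2n+2$. Suppose that $t\notin T$ and that some $x_1\in X(t)$ has $k-1$ distinct neighbours $x_2,\dots,x_k$ in $X(t)$. Any two of these $k$ points are joined by a non-trivial reduced path of length at most $4n+4$. So they lie in distinct sets $Q_{i_1},\dots,Q_{i_k}$.

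Write $x_j=\gamma_j(x_1)$, where the $\gamma_j$ belong to a finite list of smooth local maps. Then $(t-a_{i_1},\dots,t-a_{i_k})$ lies in the image of a subset of $K\times H_{V'}(K')^k$ under the Lipschitz map
\[
(x,y_1,\dots,y_k)\longmapsto(\gamma_1(x)+y_1,\dots,\gamma_k(x)+y_k).
\]
This image does not depend on $a$, and it is null in $\R^k$ by \eqref{eq:k}. Hence, for fixed $t$ and $a'$, the parameters $a$ for which such points exist form a null set. The same argument applies with $K$ and $K'$ exchanged. By Fubini's theorem we can fix a small $(a,a')$ such that, for almost every $t\notin T$, each point of $X(t)$ has fewer than $k-1$ neighbours in $X(t)$, and likewise for $X'(t)$.

Fix such a $t$. By compactness, the same bound holds in a clopen neighbourhood $X\subset K\setminus Q_0$ of $X(t)$. Here we use that distinct neighbours of a point lie in distinct sets $Q_i$, so they cannot merge in a limit.

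We colour $X\cap Q_1,\dots,X\cap Q_q$ in this order. Each point receives the least colour in $\{1,\dots,k\}$ that is not carried by one of its already coloured neighbours. Since $X$ and the $Q_i$ are clopen, the colour is locally constant. No two points of the same $Q_i$ are neighbours, so each colour class is $n$-sparse. Finally, $X(J)\subset X$ for every short enough interval $J\ni t$. We do the same for $K'$ and conclude by Vitali's covering theorem.
\end{proof}

\section{Proof of the results}\label{sec:proofs}

We will use the following estimate. If $J$ is an interval, $\delta\le|J|$ and $\beta\le1/2$, then
\begin{equation}\label{eq:count}
\Leb\{t\in J:\dist(t,\delta\Z)\le\beta\delta\}\le2\beta\delta\Big(\frac{|J|}\delta+2\Big)\le6\beta|J| .
\end{equation}

\subsection*{Proof of Theorem \ref{thm:B}}

For a compact set $U\subset S$, let $\mathcal H_U\subset\mathcal D$ be the open set of those $\varphi$ for which $\Lambda_\varphi=\bigcap_{j\in\Z}\varphi^j(U)$ is a horseshoe contained in the interior of $U$. A countable family of sets $U$ accounts for all horseshoes of all diffeomorphisms.

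The function $(\varphi,f)\mapsto\Leb f(\Lambda_\varphi)$ is upper semicontinuous on $\mathcal H_U\times C^1(S;\R)$. Suppose that, for every $\varepsilon>0$, it is smaller than $26\varepsilon$ on a dense set. Then it vanishes on a residual set. Since the boundary of $\mathcal H_U$ is nowhere dense, the theorem follows by intersecting over $U$.

So let $(\varphi,f)\in\mathcal H_U\times C^1(S;\R)$, let $\mathcal U$ be a neighbourhood of $\varphi$, and put $\Lambda=\Lambda_\varphi$. Smooth diffeomorphisms are dense in $\mathcal D$ (see \cite{Av} for the conservative case), so we may assume that $(\Lambda,\varphi)$ is a model. By Lemma \ref{lem:nondeg}, we may also assume that $df(x)e_k(x)\ne0$ on $\Lambda$. Let $I$ be a compact interval containing $f(S)$ in its interior. We make the following choices, in this order.
\begin{enumerate}
\item Take $\eta<\min\{1/8,\varepsilon/|I|\}$, and then $A$ as in Proposition \ref{prop:compress}.
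\item Take $\theta$ small enough for Propositions \ref{prop:real} and \ref{prop:compress}, and such that $df(z)e_k(x)\ne0$ whenever $x\in\Lambda$ and $|z-x|\le\theta^2$.
\item Take $n$ as in Proposition \ref{prop:compress}.
\item Take $g$ and $J_1,\dots,J_l$ as in Proposition \ref{prop:levels}. Choose $g$ so close to $f$ that $g(S)\subset I$ and that the non-vanishing condition in item 2 holds for $g$.
\item For each $i$, take an $n$-sparse clopen set $B_i\supset\Lambda\cap g^{-1}(J_i)$.
\end{enumerate}

Starting from the zero deformation, we apply Proposition \ref{prop:compress} with the function $g$ to $B_1,\dots,B_l$ in turn, with scales $\delta_i\le|J_i|$. Condition \eqref{eq:nondeg} holds at every stage, by items 2 and 4. The $i$-th stage changes the deformation by $O(\delta_i)$, and $\delta_i$ may be taken arbitrarily small once the previous stages are fixed. Hence we can arrange that the final $(A,\theta)$-admissible deformation $V$ satisfies, for every $i$,
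\[
g(H_V(x))\notin J_i\ \text{ for }x\in\Lambda\setminus B_i,\qquad
\dist\big(g(H_V(x)),\delta_i\Z\big)<4\eta\delta_i\ \text{ for }x\in B_i .
\]
Indeed, both conditions are open in the uniform norm. The first holds for the zero deformation, and the second holds right after the $i$-th stage.

By \eqref{eq:count}, the set $g(H_V(\Lambda))\cap J_i$ has measure at most $24\eta|J_i|$. Therefore
\[
\Leb g(H_V(\Lambda))\le\varepsilon+24\eta|I|<25\varepsilon .
\]
Since $H_V(\Lambda)$ is compact, it has a neighbourhood $W$ with $\Leb g(W)<26\varepsilon$. Proposition \ref{prop:real} gives $\psi\in\mathcal U$ with $\Lambda_\psi\subset W$, and $\psi$ preserves area if $\varphi$ does. Thus $\Leb g(\Lambda_\psi)<26\varepsilon$. \qed

\subsection*{Proof of Theorem \ref{thm:A}}

Let $(\varphi,f)$ belong to the residual set of Theorem \ref{thm:B}, and let $\Lambda$ be a basic set. Consider
\[
\mathcal E(\Lambda)=\Big\{\max_Zf:\ Z\subset\Lambda\text{ is non-empty, compact and invariant}\Big\}.
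\]
Taking for $Z$ an $\omega$-limit set or an orbit closure, we see that $\mathcal E(\Lambda)$ contains $L(\Lambda,f)$ and $M(\Lambda,f)$. It is finite if $\Lambda$ is finite.

Suppose that $\Lambda$ is infinite. For $t<\max_\Lambda f$, the set
\[
Z_t=\{x\in\Lambda:f(\varphi^j(x))\le t\text{ for all }j\in\Z\}
\]
is a proper compact invariant subset of $\Lambda$. By Lemma \ref{lem:proper} it lies in a horseshoe, so $f(Z_t)$ is null. Every element of $\mathcal E(\Lambda)$ other than $\max_\Lambda f$ belongs to $f(Z_t)$ for some rational $t<\max_\Lambda f$. Hence $\mathcal E(\Lambda)$ is null.

If $\varphi$ satisfies Axiom A, then every $\omega$-limit set lies in one of finitely many basic sets $\Lambda_i$. So $L(\varphi,f)\subset\bigcup_i\mathcal E(\Lambda_i)$ is null. \qed

\subsection*{Proof of Theorem \ref{thm:C}}

The measure of $K+K'$ is an upper semicontinuous function of the pair. As above, it is enough to make it arbitrarily small by an arbitrarily $C^1$-small perturbation. We may assume that both expanding maps are smooth. Let $I$ be a compact interval containing the $1$-neighbourhood of $K+K'$, let $k$ satisfy \eqref{eq:k}, and let $\varepsilon>0$.

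Take $\eta<\min\{1/16,\varepsilon/(k^2|I|)\}$. Then take $A$, $\theta<1/2$ and $n$, in this order, so that Propositions \ref{prop:real} and \ref{prop:compress} apply to both Cantor sets. Proposition \ref{prop:colours} provides admissible deformations $V,V'$ and intervals $J_1,\dots,J_l$. It also provides $n$-sparse clopen sets $B_{i,1},\dots,B_{i,k}$ covering $X(J_i)$, and $B'_{i,1},\dots,B'_{i,k}$ covering $X'(J_i)$. By compactness, these sets still cover $X(J_i)$ and $X'(J_i)$ after a uniformly small change of $V$ and $V'$.

We now go through the $lk^2$ triples $(i,j,j')$. For each of them, we apply Proposition \ref{prop:compress} to $B_{i,j}\subset K$ and to $B'_{i,j'}\subset K'$, with the function $f(z)=z$ and with a common scale $\delta_{ijj'}\le|J_i|$. We let the scales decrease fast enough for the covering property to be preserved, and for the final deformations, still denoted by $V$ and $V'$, to satisfy
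\[
\dist\big(H_V(x)+H_{V'}(x'),\,\delta_{ijj'}\Z\big)<8\eta\,\delta_{ijj'}
\qquad\text{for all }(x,x')\in B_{i,j}\times B'_{i,j'} .
\]
Every point of $H_V(K)+H_{V'}(K')$ that lies in $J_i$ comes from one of these $k^2$ products. By \eqref{eq:count},
\[
\Leb\big(H_V(K)+H_{V'}(K')\big)\le\varepsilon+48k^2\eta|I|<49\varepsilon .
\]
Choose neighbourhoods $W$ of $H_V(K)$ and $W'$ of $H_{V'}(K')$ such that $\Leb(W+W')<50\varepsilon$. Proposition \ref{prop:real} gives regular Cantor sets contained in $W$ and $W'$, whose expanding maps lie in the prescribed $C^1$-neighbourhoods of the original ones. Their sum has measure less than $50\varepsilon$. \qed

\end{document}
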